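# Contact singularities and non-monotonic Casimir forces between cylinders near plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has shown that the Casimir attraction of two perfect metal cylinders varies non-monotonically with their distance from nearby plates. We prove this for circular and rectangular cylinders midway between two plates, at every separation of the cylinders. When a gap of width $h$ opens at the plates, the force drops as $\sqrt h\log(1/h)$ for circles and as $h\log(1/h)$ for rectangles. For distant plates it approaches its limit from below. We obtain both amplitudes exactly. For circular cylinders and a single plate, we prove that the interaction energy is non-monotonic at every separation, and that the force is non-monotonic at all sufficiently small and all sufficiently large separations. In the latter regime we find the force in closed form for any plate distance. The transverse magnetic force alone is always monotonic.

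## I. Introduction

The parts of a nanomechanical device are rarely far from a metallic substrate or housing. Because Casimir forces are not additive, such a wall changes the force between the parts, even along directions parallel to the wall. A well known example consists of two parallel perfect metal cylinders next to one plate or between two. As the plates are withdrawn, the attraction of the cylinders first weakens and then recovers.

Rodriguez et al. discovered this effect numerically for square cross sections [1]. Rahi et al. found it for circular cylinders and traced it to a competition between transverse magnetic (TM) and transverse electric (TE) modes [2,3]. Their asymptotic analysis explains the recovery for thin, widely separated cylinders. The initial decrease rests on numerical data at selected separations. The large-distance series in Appendix C of Ref. [3] is partly conjectural, and suggests that even the TM force alone may be non-monotonic.

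A ray-optics approximation reproduces the effect for squares in two dimensions [4]. It also gives a logarithmic singularity at contact, but that singularity cancels between the polarizations. Analytical arguments exist for point dipoles and small spheres near a wall, although for spheres the effect is found numerically to disappear at short separations [5]. To our knowledge, it has not been proved for cylinders at any separation.

Here we give such a proof. The cross sections are discs of radius $R$, or rectangles of height $2R$ and width $s$. Their center-to-center distance is $d$, and their surface-to-surface distance is $a$. There are $\nu=1$ or $2$ plates at distance $H=R+h$ from the axes. We set $\hbar=c=1$, work at zero temperature, and quote the interaction energy $E$ and the force $F=\partial E/\partial d$ per unit length. Attraction is thus counted as positive.

For two plates and any $a>0$ we find, as $h\to0$,

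$$
F(h)=F(0)-\frac{R\,\gamma}{\pi S^2}\log\frac1\gamma+O(\gamma),\qquad
\gamma=\begin{cases}\pi^{-1}\sqrt{h/2R}&\text{discs},\\ h/s&\text{rectangles}.\end{cases}
\tag{1}
$$

Here $S$ is the area enclosed by the cylinders and plates at contact, and $\gamma$ is the conductance of one gap. For $H\to\infty$ we find

$$
F(H)=F(\infty)-\frac{b_\nu\,\sigma(d)+o(1)}{H^2\log^2(H/R)},\qquad b_1=\frac1{16\pi},\quad b_2=\frac{\pi}{96},
\tag{2}
$$

where $\sigma(d)>0$ is given by Eq. (11). Hence **for two plates, at every separation, the force has a minimum at a finite $h>0$ that lies below both limiting values.**

For discs and one plate we prove the same statement for $|E|$ at every $d$. We also prove that $F$ is non-monotonic for all $d$ outside a compact subinterval of $(2R,\infty)$. Inside that interval our argument does not decide the behavior of the one-plate force.

Section II expresses the force through two variational problems and derives the basic bounds. Section III applies them to the different geometries, and Section IV discusses the results. The detailed estimates are collected in the Appendices.

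## II. Methods

### A. Force on the mirror plane

The axes pass through $(x,y)=(\pm d/2,0)$. One plate lies at $y=-H$, and the second, if present, at $y=H$. TM and TE modes are scalar fields with Dirichlet (D) and Neumann (N) conditions on all metal surfaces, and $F=F_D+F_N$. Let $q$ be the modulus of the vector formed by the imaginary frequency and the axial wave number. The fields obey $(-\nabla^2+q^2)u=0$, and their energy in a region $\Omega$ is

$$
Q_\Omega(u)=\int_\Omega\left(|\nabla u|^2+q^2u^2\right).
$$

In estimates we use $R$ as the unit of length. The positive constants $C,c$ may depend on $d$ and $s$, but not on $h$, $q$ or the mode index.

From now on, $\Omega$ is the vacuum region with $x<0$. On the mirror line $x=0$, let $\Lambda=(q^2-\partial_y^2)^{1/2}$, with D or N conditions at the plates. Its normalized eigenfunctions are $e_k$, with eigenvalues $\kappa=\sqrt{q^2+k^2}$. Let $Y$ be the operator that maps the values at $x=0$ of a solution in $\Omega$ to its derivative $\partial_xu$ there.

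Near the mirror line we write $u=\Lambda^{-1/2}(e^{\Lambda x}+e^{-\Lambda x}A)\psi$. This defines the reflection operator

$$
A=\frac{1-n}{1+n},\qquad n=\Lambda^{-1/2}Y\Lambda^{-1/2}.
$$

Our starting point is the standard scattering formula for mirror-symmetric bodies [6,7]. For each polarization it reads

$$
E=\frac1{4\pi}\int_0^\infty q\,dq\,\mathrm{Tr}\log(1-A^2).
\tag{3}
$$

An increase of $d$ by $\delta$ multiplies $A$ from both sides by $e^{-\Lambda\delta/2}$. In particular, $\|A\|\le e^{-q\,\mathrm{Re}\,a}$, and $E$ is analytic in $a$. The $d$-derivative of the trace is $2\,\mathrm{Tr}[\Lambda A^2/(1-A^2)]$. Since $A^2/(1-A^2)=(n+n^{-1}-2)/4$, we get

$$
F=\frac1{8\pi}\int_0^\infty q\,dq\,\mathrm{Tr}\left[Y+\Lambda Y^{-1}\Lambda-2\Lambda\right]
=\frac1{8\pi}\int_0^\infty q\,dq\,\mathrm{Tr}\left[(Y-\Lambda)Y^{-1}(Y-\Lambda)\right].
\tag{4}
$$

The two shape-dependent terms solve minimum problems, which we label I and II:

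$$
\begin{aligned}
\text{I:}&\quad \langle\phi,Y\phi\rangle=\min\{Q_\Omega(u):u=\phi\text{ at }x=0\},\\
\text{II:}&\quad -\langle\phi,\Lambda Y^{-1}\Lambda\phi\rangle=\min\{Q_\Omega(u)-2\langle\Lambda\phi,u\rangle\}.
\end{aligned}
\tag{5}
$$

The brackets denote integration along the mirror line. Trial fields therefore bound the force directly, and no asymptotic formula has to be differentiated.

For N modes the trial fields are unconstrained on the metal, so both minima increase with $\Omega$. Comparison with the strip $-a/2<x<0$, and with the region without a cylinder, gives $\tanh(qa/2)\le n\le1$. Moreover, $1-n$ has no null vector, because a nonzero free solution cannot vanish on an open set.

### B. Screening of TM modes

For D modes, the factors in the second form of Eq. (4) have positive kernels. By the Feynman–Kac formula, they are masses of Brownian paths between two points of the mirror line, with weight $e^{-q^2t}$ for duration $t$.

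The kernel of $Y^{-1}$ is a Green's function. It counts paths that are reflected at $x=0$ and avoid the cylinder and the plates. The kernel of $Y-\Lambda$ is the inward normal derivative of the difference between the Poisson kernels without and with the cylinder. It counts excursions into $x<0$ that hit the cylinder and avoid the plates.

The trace joins three such paths into a loop. Thus $F_D$ is the mass of the loops that avoid the plates, under a positive measure that does not depend on $H$. Widening the channel admits additional loops of positive mass. Hence $F_D$ increases strictly with $H$ and converges to $F_D(\infty)$.

For an upper bound we enlarge the measure. We require the excursions only to reach $x=-a/2$, and we allow the third path to cross the cylinder. Without plates, $Y-\Lambda$ then becomes $2\kappa/(e^{\kappa a}-1)$, and $Y^{-1}$ becomes $1/\kappa$. The enlarged measure is translation invariant in $y$, with mass per unit length

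$$
\frac1{8\pi}\int_0^\infty q\,dq\int_{-\infty}^\infty\frac{dk}{2\pi}\frac{4\kappa}{(e^{\kappa a}-1)^2}=\frac{3[\zeta(3)-\zeta(4)]}{\pi^2a^4}.
$$

A loop that is admitted at $H$ but not at $H'<H$ has its lowest or highest point in one of $\nu$ intervals of length $H-H'$. Therefore, for $H>H'\ge R$,

$$
0<F_D(H)-F_D(H')\le\nu\,\frac{3[\zeta(3)-\zeta(4)]}{\pi^2a^4}\,(H-H').
\tag{6}
$$

This proves the screening proposed in Refs. [2,3], and excludes a non-monotonic TM force. Loop representations of Casimir energies were developed in Ref. [8], and Schaden used one to fix the sign of the Dirichlet three-body energy [9]. Equation (4) allows the same idea to be applied to the force.

### C. Leakage of TE modes

For small $h$ we compare $\Omega$ with a *closed* geometry $\Omega^*\subset\Omega$. The plates stay in place. Each disc is enlarged to the concentric disc of radius $H$, and each rectangle to height $2H$. By scaling and analyticity in $a$, the energy $E_N^*$ and force $F_N^*$ of the closed geometry differ by $O(h)$ from their values at $h=0$.

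Let $u$ solve problem I or II in $\Omega^*$, and let $\Delta\ge0$ be the increase of the minimum on passing to $\Omega$. Using $\phi=e_k$ in Eq. (4) gives

$$
F_N-F_N^*=\frac1{8\pi}\int_0^\infty q\,dq\sum_k\left(\Delta^{\rm I}_k-\Delta^{\rm II}_k\right).
\tag{7}
$$

For one plate the sum is an integral.

Where a disc touches a plate, $u$ has a limit from each side. Let $[u]$ be the right limit minus the left limit. Let $\|u\|$ be the supremum of $(1+q)|u|+|\nabra u|$ over the part of $\Omega^*$ inside the square of half side $H+a/8$ centered on the disc. Appendix A proves

$$
\frac{\gamma\sum[u]^2}{1+C\gamma(1+q^{-2})}-Ch\|u\|^2\ \le\ \Delta\ \le\ \gamma\sum[u]^2+Ch\|u\|^2,
\tag{8}
$$

where the sums run over the contact points of the left disc. Each gap thus acts as a conductance $\gamma$. The value of $\gamma$ is classical [10], as is the method of bounding a neck conductance from both sides [11]. What we need in addition is the uniformity in $q$ and in the mode.

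## III. Interaction energies and forces

### A. Distant plates

We regard the two cylinders as one scatterer. Let $T$ be its T-matrix in the basis $I_m(qr)e^{im\theta}$, with the sign chosen so that $T\ge0$. The method of images [3,7] gives

$$
F(H)-F(\infty)=\frac1{4\pi}\int_0^\infty q\,dq\;\partial_d\log\det(1-TU).
\tag{9}
$$

The matrix $U$ sums the translations to all images and is independent of $d$. For D modes,

$$
U_{00}=K_0(2qH)\quad(\nu=1),\qquad U_{00}=2\sum_{j\ge1}(-1)^{j+1}K_0(2jqH)\quad(\nu=2).
$$

Appendix C shows that N modes contribute $O(H^{-4})$ to Eq. (9). It also shows that the leading D contribution to the integrand is $-U_{00}\,\partial_dT_{00}$, where

$$
\partial_dT_{00}=\frac{\sigma+o(1)}{\log^2(1/q)}\qquad(q\to0),
\tag{10}
$$

$$
\sigma=\frac1{2\pi}\int_{-\infty}^\infty[\partial_yg(0,y)]^2\,dy.
\tag{11}
$$

Here $g$ is the electrostatic potential of the two cylinders without plates. It vanishes on both cylinders and behaves as $\log r+O(1)$ at infinity. It is not constant along the mirror line, so $\sigma>0$.

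We now rescale $q$ by $1/H$ and use $\int_0^\infty uK_0(u)\,du=1$. This gives $(4\pi)^{-1}\int q\,dq\,U_{00}=b_\nu/H^2$, and Eq. (2) follows.

### B. Two cylinders between two plates

In the closed geometry, the cylinders and plates enclose a cavity of area $S^*=S+O(h)$. For discs $S=2Rd-\pi R^2$, and for rectangles $S=2Ra$. The minimizers in Eq. (5) vanish outside this cavity.

Consider discs first. Appendix B shows that $\|u_k\|\le Ce^{-c\kappa}$, with one exception: problem II with $k=0$ and $q\le1$. By Eq. (8), all other terms together contribute $O(\gamma)$ to Eq. (7).

In the exceptional problem, a flux $q\sqrt{2H}$ enters the left half of the cavity. The field is nearly constant there, and Appendix B gives

$$
[u]^2=\frac{8H}{(qS^*)^2}+O(1),\qquad \|u\|\le\frac Cq.
\tag{12}
$$

The minimum in problem II is never positive, so $\Delta\le\langle qe_0,u\rangle\le C$. The range $q<\sqrt\gamma$ therefore contributes $O(\gamma)$.

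For $\sqrt\gamma<q<1$ we insert Eq. (12) into Eq. (8), with two contact points. The error $Ch\|u\|^2$ contributes $O(h\log(1/h))$. The denominator of the lower bound changes the result by at most $C\gamma^2\int_{\sqrt\gamma}^1q^{-3}dq=O(\gamma)$. The two bounds thus agree, and

$$
\int_0^1q\,dq\,\Delta_0^{\rm II}=\frac{16R\gamma}{S^2}\int_{\sqrt\gamma}^1\frac{dq}q+O(\gamma)=\frac{8R\gamma}{S^2}\log\frac1\gamma+O(\gamma).
\tag{13}
$$

The end of Appendix A gives the same conclusions for rectangles. By Eq. (6), the TM force changes only by $O(h)$. Equations (7) and (13) therefore prove Eq. (1). Explicitly,

$$
F(h)-F(0)=\begin{cases}
-\dfrac{\sqrt{2Rh}}{4\pi^2(2Rd-\pi R^2)^2}\log\dfrac Rh+O(\sqrt h)&\text{discs},\\[3mm]
-\dfrac{h}{2\pi s^2a^2}\log\dfrac sh+O(h)&\text{squares of side }s.
\end{cases}
\tag{14}
$$

The force is continuous in $H$. It lies below its contact value for small $h$, and below $F(\infty)$ for large $H$. It therefore attains its global minimum in between. This establishes the two-plate effect of Refs. [1–3] for every separation.

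### C. Two cylinders near one plate

We now take discs and $\nu=1$, and begin with the energy. At fixed $q>0$, Eq. (8) and Appendix B give, in trace norm,

$$
n-n^*=\gamma\,|\beta\rangle\langle\beta|+O(h),\qquad \beta_k=[u_k^{\rm I}]/\sqrt\kappa.
$$

Appendix B also shows that $\beta\ne0$.

The integrand of Eq. (3) is $\mathrm{Tr}\log[4n/(1+n)^2]$. The function under the trace increases on $0<n\le1$, and $n\ge n^*$. Opening the gap therefore raises the integrand at every $q$. Fatou's lemma gives

$$
\liminf_{h\to0}\frac{E_N-E_N^*}{\gamma}\ge\frac1{4\pi}\int_0^\infty q\,dq\,\Big\langle\beta,\frac{1-n}{n(1+n)}\beta\Big\rangle_{h=0}>0.
\tag{15}
$$

The last inequality is strict because $1-n$ has no null vector. Integrating Eq. (6) over the separation shows that $E_D$ changes by $O(h)$. Since $E<0$, we obtain $|E(h)|\le|E(0)|-c\sqrt h$ for small $h$.

For large $H$, Eq. (6) implies

$$
|E_D(\infty)|-|E_D(H)|\ge\int_d^{2d}\left[F_D(\infty)-F_D(H)\right]dd'.
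$$

By Sec. III A and Fatou's lemma, the right side is at least $c/(H\log H)^2$. The TE energy changes only by $O(H^{-4})$, as shown in Appendix C. Hence, for every $d>2R$, the binding energy $|E|$ has a minimum at finite $h>0$, below both limiting values.

We turn to the force. In Eq. (7) we apply the upper bound of Eq. (8) to problem I, and the lower bound together with Fatou's lemma to problem II. With Eq. (6) this yields

$$
\limsup_{h\to0}\frac{F(h)-F(0)}\gamma\le\frac1{8\pi}\int_0^\infty q\,dq\int_0^\infty dk\left([u_k^{\rm I}]^2-[u_k^{\rm II}]^2\right).
\tag{16}
$$

Appendix D shows that the first term stays bounded as $a\to0$, while the second diverges. For all sufficiently small $a$ the force thus decreases initially. By Eq. (2), it is then non-monotonic.

For large $d$ at fixed $H>R$, we treat each cylinder and its image as one body. D modes are odd across the plate, and N modes are even. By Appendix C, the leading term comes from a single round trip of the waves with $|m|\le1$.

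At small $q$, the N monopole amplitude is $q^2/2\pi$ times the area of the body, which gives $q^2R^2$. The dipole amplitudes are $q^2\alpha_N/2$ and $q^2\alpha_D/2$, where the $\alpha$ are static polarizabilities. The monopole and dipole do not mix, by the left-right symmetry of the body. With $K_m=K_m(qd)$,

$$
E\simeq-\frac1{16\pi}\int_0^\infty q^5dq\left[4R^4K_0^2+8R^2\alpha_NK_1^2+\alpha_N^2(K_0+K_2)^2+\alpha_D^2(K_2-K_0)^2\right].
$$

The integrals of $u^5$ times $K_0^2$, $K_1^2$, $K_2^2$ and $K_0K_2$ are $16/15$, $8/5$, $32/5$ and $12/5$. The estimates of Appendix C allow differentiation under the integral, so

$$
F=\frac{8R^4+24R^2\alpha_N+23\alpha_N^2+5\alpha_D^2+o(1)}{5\pi d^7}.
\tag{17}
$$

The polarizabilities follow from the classical solution in bipolar coordinates. Put $H=R\cosh\mu$ and $f=R\sinh\mu$. Let $z=\xi+i\eta$ be measured from the point of the plate below the axis, and set $\tau+i\chi=\log[(z+if)/(z-if)]$. The plate is $\tau=0$, the cylinder is $\tau=\mu$, and $\eta=f(1+2\sum_{j\ge1}e^{-j\tau}\cos j\chi)$. The function

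$$
\eta-\frac{f\tau}{\mu}-2f\sum_{j\ge1}e^{-j\mu}\frac{\sinh j\tau}{\sinh j\mu}\cos j\chi
$$

is harmonic and vanishes on both surfaces. At infinity $\tau\simeq2f\eta/|z|^2$, and the function behaves as $\eta-\alpha_D\eta/|z|^2$.

The stream function of the N problem is constant on the cylinder and has no circulation. It is therefore the same function without the term $f\tau/\mu$. Using $\sum_j je^{-j\mu}/\sinh j\mu=\frac12\sum_j\sinh^{-2}j\mu$, we find

$$
\alpha_N=2R^2\sum_{j=1}^\infty\frac{\sinh^2\mu}{\sinh^2j\mu},\qquad
\alpha_D=\alpha_N+2R^2\,\frac{\sinh^2\mu}{\mu}.
\tag{18}
$$

Let $P(H)=\lim_{d\to\infty}\pi d^7F/R^4$. As $H\to R$, both polarizabilities tend to $\pi^2R^2/3$, and

$$
P\to\tfrac15\left(8+8\pi^2+\tfrac{28}9\pi^4\right)\approx78.0.
$$

At $H=5R/4$ we have $e^\mu=2$. The sum in Eq. (18) is $1+(2/5)^2+(4/21)^2+(8/85)^2+\dots\approx1.208$, which gives $P\approx56.4$. Finally, $P\to\infty$ as $H\to\infty$. Comparing three fixed plate distances shows that the force is non-monotonic for every sufficiently large $d$.

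Equations (17) and (18) can be checked against Ref. [3]. With $r=R/H$, their TE part expands as

$$
F_N\simeq\frac{148R^4}{5\pi d^7}\left[1+\frac{29}{74}r^2+\frac{81}{592}r^4+\frac{55}{592}r^6+\frac{625}{9472}r^8+\frac{115}{2368}r^{10}+\dots\right].
$$

This agrees with the series given there through $r^8$. The coefficient of $r^{10}$ differs because it includes the wave $|m|=4$, which was omitted in Ref. [3].

The TM part, $\alpha_D^2/\pi d^7$, replaces the conjectured resummation of Ref. [3] and contains no logarithm of $d$. For $H\gg R$ it reduces to the known form $4H^4/[\pi d^7\log^2(H/R)]$ [2].

## IV. Discussion

The two polarizations cannot compensate each other, because they enter at different orders in both limits. Near contact, the TM field vanishes on both walls of a gap and hardly notices its opening. The TE field passes through it. Far from the plates, only the TM field has a monopole amplitude that decays logarithmically at low frequency, and this amplitude dominates.

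The logarithm in Eq. (1) has a simple interpretation. The four gaps turn the cavity into a Helmholtz resonator, and give its lowest TE mode a squared cutoff frequency $m^2=4\gamma/S$. The energy shift $(4\pi)^{-1}\int q\,dq\log(1+m^2/q^2)$ is then approximately $(\gamma/2\pi S)\log(1/\gamma)$. Its derivative with respect to $d$ reproduces Eq. (1). One consequence is that numerical data should not be extrapolated linearly to $h=0$.

Two questions remain open. We have not shown that the minimum is unique. For one plate and intermediate separations, we have proved non-monotonicity only for the energy. To extend it to the force, it would suffice to show that the right side of Eq. (16) is negative for all $d$. In an experiment, we expect the contact singularity to be modified once $h$ is comparable to the penetration depth of the metal.

## Appendix A: Trial fields for a narrow gap

Near a contact point, let $\xi$ run along the plate and let $\eta$ be the distance from it. Put $\ell=\sqrt{2Rh}$. The gap has width

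$$
w(\xi)=\frac{\ell^2+\xi^2}{2R}+O(\xi^4),\qquad\text{and}\qquad \gamma=\frac{\ell}{2\pi R}.
$$

Fix a smooth cutoff $\omega(\xi)$ that equals 1 for $|\xi|<R/4$ and vanishes for $|\xi|>R/2$. Functions that contain $\omega$ are set to zero outside this gap. Let $L=\Omega\setminus\Omega^*$ be the annulus of thickness $h$.

*Upper bound.* Suppose that a trial field $v$ equals $u$ near the mirror line. Since $u$ is the minimizer in $\Omega^*$,

$$
\Delta\le Q_{\Omega^*}(v-u)+Q_L(v).
$$

Define $\theta_0=\frac12\omega\,\mathrm{sgn}\,\xi$ and $\theta_h=\pi^{-1}\omega\arctan(\xi/\ell)$. The function $u_c=u-\sum[u]\theta_0$ has no jumps. We extend it into $L$ as a constant along radii, so that its gradient is $O(\|u\|)$. We then take $v=u_c+\sum[u]\theta_h$.

The derivative of the arctangent contributes

$$
[u]^2\int\omega^2\,\frac{\ell^2\,w(\xi)}{\pi^2(\ell^2+\xi^2)^2}\,d\xi=[u]^2\left[\gamma+O(h)\right].
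$$

All other terms are $O(h\|u\|^2)$. In $L$, this follows from its thickness and from $\int|\theta_h'|\,d\xi\le C$. In $\Omega^*$, it follows from $|\theta_h-\theta_0|\le C\ell/\sqrt{\ell^2+\xi^2}$ and from the fact that the terms containing $\omega'$ carry a factor $O(\ell)$. This proves the right side of Eq. (8).

*Lower bound.* The unit current

$$
\mathbf j=\omega\left(\frac1w,\ \frac{\eta w'}{w^2}\right),\qquad \nabla\cdot\mathbf j=\frac{\omega'}{w},
$$

is tangent to both walls of the gap. Put $p_1=(\mathbf j,\nabla\cdot\mathbf j/q)$. Let $p=(\nabla u,qu)$ in $\Omega^*$, and $p=0$ in $L$.

For every trial field $v$, the vector $(\nabla v,qv)$ is orthogonal to $p_1$ in $L^2(\Omega)$. We expand $\int|(\nabla v,qv)-p-tp_1|^2\ge0$ and use the equation for $u$. In both problems this gives $\Delta\ge-2t\int p\cdot p_1-t^2\int|p_1|^2$. The best $t$ yields

$$
\Delta\ge\Big(\int p\cdot p_1\Big)^2\Big/\int|p_1|^2.
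$$

Direct integration gives $\int|p_1|^2\le\gamma^{-1}+C(1+q^{-2})$.

To evaluate the numerator, extend $u$ into $L$ as $u_c+\sum[u]\theta_0$. The integral of $\nabla\cdot(u\mathbf j)$ over the two sides of $\xi=0$ is exactly $-[u]$. The part of it that comes from $L$ is at most $Ch\|u\|\int d\xi/w\le C\sqrt h\|u\|$. Hence

$$
\int p\cdot p_1=-[u]+O(\sqrt h\|u\|).
$$

Currents in different gaps have disjoint supports, so their contributions add. This proves the left side of Eq. (8).

*Rectangles.* In the cavity, $u=A_ke_k(y)\cosh\kappa(x+a/2)$. Here $A_k=1/\cosh(\kappa a/2)$ in problem I, and $A_k=1/\sinh(\kappa a/2)$ in problem II.

We continue $u$ linearly to zero along each slit. This gives $\Delta\le Ch(1+\kappa^2)A_k^2$, so all non-exceptional terms contribute $O(\gamma)$. For $k=0$ it gives

$$
\Delta\le2\gamma[u]^2(1+q^2s^2/3),\qquad [u]^2=A_0^2/2H,
$$

and this value of $[u]^2$ agrees with Eq. (12) in problem II.

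For the lower bound we use the same current. We take $w=h$ in the slit, let $w$ grow with unit slope beyond its ends, and cut the current off at a fixed distance from the slit. For $k=0$ we then have $\int p\cdot p_1=-[u]$ exactly, and $\int|p_1|^2\le\gamma^{-1}+C\log(1/h)+Cq^{-2}$. The two bounds again give Eq. (13).

## Appendix B: Fields in the closed geometry

*Regularity at a contact point.* The map $Z=-2H/(\xi+i\eta)$ takes each cusp to a half strip of unit width with N conditions. There,

$$
\nabla_Z^2u=4H^2q^2|Z|^{-4}u.
$$

Put $t=|\mathrm{Re}\,Z|$. By the maximum principle for finite-energy solutions, $|u|$ is bounded by its maximum $M$ at the entrance of the half strip.

The transverse mean obeys $\bar u''=O(q^2Mt^{-4})$. Finite energy forces $\bar u'(\infty)=0$, so $\bar u'=O(q^2Mt^{-3})$. The other transverse modes have an exponentially decaying Green's function. They contribute $O(q^2Mt^{-4})$ to the gradient, plus a term that decays exponentially from the entrance.

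The map has derivative $O(t^2)$. Hence $u$ has a limit at the tip, and a bounded gradient in the original coordinates. Together with standard elliptic estimates away from the tips, this gives

$$
\sup|\nabla u|\le C\left(q^2\sup|u|+\|\nabla u\|_{L^2}\right),\qquad \|u\|\le C(1+q)^{p}\|u\|_{L^2},
\tag{B1}
$$

for some fixed $p$. The right sides refer to slightly larger regions. The Poincaré inequality also holds in these regions, since horizontal segments join the points of a cusp to a regular part of the domain.

*Two plates.* Write $u_k=\omega_1e^{\kappa x}e_k+v$, where the cutoff $\omega_1(x)$ equals 1 for $x>-a/8$ and vanishes for $x<-a/4$. In both problems $v$ has homogeneous boundary data. Its source, $(\omega_1''+2\kappa\omega_1')e^{\kappa x}e_k$, is $O(e^{-c\kappa})$.

The $H^1$ norm of $v$ is bounded by that of the source in $L^2$, up to a constant, in three cases:

- $q\ge1$;
- problem I, since $v$ vanishes on the mirror line;
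- problem II with $k\neq0$, since the source, and hence $v$, has zero mean.

Equation (B1) then gives $\|u_k\|\le Ce^{-c\kappa}$.

In the remaining case, integrating the field equation shows that $u$ has mean $2\sqrt{2H}/(qS^*)$. Its deviation $v$ from the mean satisfies $Q(v)=\langle qe_0,v\rangle$. The Poincaré and trace inequalities give $\|v\|_{H^1}\le Cq$. By Eq. (B1), $v$ and $\nabla v$ are uniformly $O(q)$, which proves Eq. (12).

*One plate.* We use the same decomposition, with a cutoff that vanishes near the disc, equals 1 outside a bounded part of $x<-a/8$, and has zero normal derivative on the plate. It gives

$$
\|u_k^{\rm I}\|\le Ce^{-c\kappa},\qquad \|u_k^{\rm II}\|\le C(1+q^{-2})e^{-c\kappa},
$$

and the same bounds for the local $L^2$ norms. By Eq. (B1), we may replace $\|u\|^2$ in Eq. (8) by $C(1+q)^{2p}\|u\|_{L^2}^2$. Equation (8) then becomes an inequality between quadratic forms in $\phi$, whose traces are convergent integrals over $k$. This justifies its use for the continuous spectrum.

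To see that $\beta\ne0$, remove the right cylinder and put a point source at some $x>0$. In $\Omega^*$, the resulting field solves problem I for its own boundary values. Its part that is odd under $\xi\to-\xi$ is positive for $\xi>0$, by the maximum principle.

The transverse mean of this odd part obeys $0\le\bar u''\le Ct^{-4}\bar u$ and $\bar u'(\infty)=0$, with $q$ fixed. It follows that $\bar u(t)-\bar u(\infty)\le Ct^{-2}\bar u(t)$. Hence $\bar u(\infty)>0$, and $[u]\neq0$.

## Appendix C: Partial wave estimates

*Bounds on the T-matrix.* Let a body $B$ lie inside a disc of radius $\rho$. For a regular incident wave $\psi$, let $u$ be the total field. Green's identity gives

$$
2\pi T(\psi,\psi)=Q_B(\psi)+Q_{\mathbb R^2\setminus B}(u-\psi).
$$

For D modes this equals $\min\{Q_{\mathbb R^2}(v):v=\psi\text{ on }B\}$. For N modes it equals $\max_v[Q_B(\psi+v)-Q_{\mathbb R^2}(v)]$. Both expressions increase with $B$. Therefore $0\le T\le\bar T$, where $\bar T$ is the diagonal T-matrix of the disc. Its entries are $I_m/K_m$ or $|I_m'/K_m'|$, evaluated at $q\rho$.

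Now let $B$ be the pair of cylinders. We change $d$ by a smooth, mirror-symmetric displacement field $\mathbf V$. It is supported in the disc and equals $\pm\hat{\mathbf x}/2$ near the two cylinders. Stationarity gives

$$
2\pi\,\partial_dT(\psi,\psi)=\pm\int\left[(|\nabla u|^2+q^2u^2)\,\nabla\cdot\mathbf V-2\,\partial_iu\,\partial_ju\,\partial_iV_j\right],
\tag{C1}
$$

with the upper sign for D modes. The energies of $\psi$ and of $u-\psi$ in the disc are each at most $2\pi\bar T(\psi,\psi)$. Hence $\hat T=\bar T^{-1/2}T\bar T^{-1/2}$ satisfies $\|\hat T\|\le1$ and $\|\partial_d\hat T\|\le C$.

Standard Bessel inequalities give, for $m\ge1$,

$$
\sqrt{\bar T_m}\le C\frac{(q\rho)^m}{m!}e^{q\rho},\qquad K_m(u)\le(m-1)!\,(4/u)^me^{-u/2}.
\tag{C2}
$$

In addition, $\bar T_0\le Ce^{2q\rho}$ for D modes, and $\bar T_0\le C(q\rho)^2e^{2q\rho}$ for N modes.

*Distant plates.* Put $X=\bar T^{1/2}U\bar T^{1/2}$, and use $|U_{mm'}|\le2\sum_{j\ge1}K_{|m|+|m'|}(2jqH)$. For $m,m'\ne0$, Eq. (C2) bounds the contribution of an image at a large distance $D$ by

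$$
C(8\rho/D)^{|m|+|m'|}e^{-qD/4}.
$$

We add the entries with a zero index and sum over the images. This gives

$$
\sum|X^N_{mm'}|\le\frac{C}{H^2}e^{-qH/4},\qquad
\sum_{(m,m')\neq(0,0)}|X^D_{mm'}|\le\frac CH\log\Big(2+\frac1{qH}\Big)e^{-qH/4}.
$$

The derivative in Eq. (9) is $-\mathrm{Tr}[(1-\hat TX)^{-1}(\partial_d\hat T)X]$. The first bound therefore makes the TE correction to the force $O(H^{-4})$. Applied to the determinants of the pair and of a single cylinder, it does the same for the TE energy.

For D modes, put $q_0=1/(H\log^2H)$. For $q>q_0$, the entry $X_{00}$ tends to zero uniformly. The derivative is then $-(1+o(1))U_{00}\,\partial_dT_{00}$, plus a remainder whose integral is $O(H^{-3})$ by the second bound.

For $q<q_0$, Sec. II B shows that the force integrand lies between zero and its value without plates. That value is $\mathrm{Tr}\,M^{-1}\partial_dM$, where $M$ is the free Green's function restricted to the cylinder surfaces [3]. It is bounded for $q\le1$, because $M(q)\ge M(1)$ as operators and the kernel of $\partial_dM$ is uniformly smooth. This range thus contributes $O(q_0^2)$, which is negligible in Eq. (2).

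It remains to derive Eq. (10). For $\psi=I_0(qr)$, the maximum principle places $u$ between the solutions for an enclosing disc and an inscribed disc. Hence $u\log(1/q)$ is locally bounded, and each of its limits as $q\to0$ behaves as $\log r+O(1)$. Each limit is also harmonic and vanishes on $B$, so it equals $g$. Local energy estimates give convergence in $H^1$.

Equation (C1) now yields Eq. (10), with

$$
\sigma=-\frac1\pi\int\Theta_{ij}\,\partial_iV_j,\qquad \Theta_{ij}=\partial_ig\,\partial_jg-\tfrac12\delta_{ij}|\nabla g|^2.
$$

In each half plane we subtract the constant $\pm\hat{\mathbf x}/2$ from $\mathbf V$ and integrate by parts. The tensor $\Theta$ is divergence free and decays as $r^{-2}$, so only the mirror line contributes. There $\Theta_{xx}=-\frac12(\partial_yg)^2$ and $\Theta_{xy}=0$. This gives Eq. (11).

*Distant cylinders.* Let $B$ be one cylinder together with its image. The D monopole is absent from the odd sector. For all other waves, Eq. (C2) bounds the rescaled translation matrix by

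$$
C(8\rho/d)^{\max(|m|,1)+\max(|m'|,1)}e^{-qd/8}.
$$

A derivative with respect to $d$ acts only on this matrix, and adds a factor $O\big(q+(1+|m|+|m'|)/d\big)$. Higher waves and repeated round trips therefore contribute $O(d^{-8})$ to the force. In the remaining terms, dominated convergence in the variable $qd$ allows us to replace $T$ by its low-frequency form. This gives Eq. (17).

## Appendix D: Closely spaced cylinders near one plate

We estimate the two terms of Eq. (16) at $h=0$. In this Appendix the constants are independent of $a\le R$.

*Problem I.* The two limits at the contact point are $\int\pi_\pm(y)\phi(y)\,dy$, with Poisson kernels $\pi_\pm\ge0$. By Parseval's identity,

$$
\int dk\,[u_k^{\rm I}]^2=\int(\pi_+-\pi_-)^2dy\le\sum_\pm\big(\sup\pi_\pm\big)\int\pi_\pm\,dy.
$$

The last integrals are the limits of the solution with $\phi=1$, which lies between 0 and 1. On nested neighborhoods of the contact point, the local energy estimate reads $q^2\int_{\rm inner}u^2\le C\int_{\rm outer}u^2$. Iterating it and using the local form of Eq. (B1) gives $\int\pi_\pm\,dy\le C(1+q)^{-3}$.

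To bound $\sup\pi_\pm$, let $G(z,z_0)$ be the Green's function of problem I. Place $z_0$ on one of the segments $\xi=\pm R/4$ below the disc. By the maximum principle in the cusps, $\pi_\pm\le\sup_{z_0}|\partial_xG|$ on the mirror line.

In the region $\xi\ge R/2$, the function $G$ is at most its value for $q=0$ and $a=R$, which is bounded. In the same region $|x|$ is a supersolution. Indeed, its outward normal derivative vanishes on the plate and is positive on the disc. Thus $G\le C|x|$, and $\pi_\pm\le C$. The first term of Eq. (16) is therefore bounded uniformly in $a$.

*Problem II.* Let $v$ be the solution whose normal derivative $\phi$ equals 1 on the lowest segment of the mirror line, of length $R/2$, and vanishes elsewhere. Since $\kappa\ge q$, the Cauchy–Schwarz inequality gives

$$
\int dk\,[u_k^{\rm II}]^2\ge q^2[v]^2/\langle\phi,\phi\rangle.
$$

As $a\to0$, the plate, the disc and the mirror line seal off a corner of area $(1-\pi/4)R^2$. At fixed $q$ the energy of $v$ stays bounded. Every weak limit solves the problem in the sealed geometry, because test functions that vanish near the new contact point are dense. By the local form of Eq. (B1), the jump $[v]$ converges as well.

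In the sealed geometry, the argument that led to Eq. (12) gives $[v]\ge c/q^2$ for small $q$. Since $\int_0q\,dq/q^2$ diverges, Fatou's lemma shows that the second term of Eq. (16) tends to infinity as $a\to0$.
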